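\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\FT}{\widehat{\op{H}}^\bullet}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_\ell}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{On the Rahm--Wendt formula for Farrell--Tate cohomology of $\op{SL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rahm and Wendt on the Farrell--Tate cohomology of $\op{SL}_2$ over the $S$-integers of a global field at an odd prime. Their two regularity conditions enter only through one determinant identity. A single set of double cosets then yields both the conjugacy classes and the centralizers, with no distinction between split and non-split cases.
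\end{abstract}

\maketitle

\section{Introduction}

In high degrees, the cohomology of an $S$-arithmetic group is governed by its finite subgroups, and Farrell--Tate cohomology isolates this part. For $\op{SL}_2$ and an odd prime $\ell$, Rahm and Wendt expressed it through units and ideal classes of a quadratic algebra, cf.\ \cite[Theorem 1]{RW}. Their formula builds on conjugacy classifications by Kr\"amer \cite{Kraemer} and Busch \cite{Busch}, and underlies their applications to Quillen's conjecture and to transfers. The purpose of this note is to simplify its proof.

We need some notation. Let $K$ be a global field, $S$ a finite non-empty set of places including the infinite ones, $A=\mathcal{O}_{K,S}$ and $G=\op{SL}_2(A)$. Fix an odd prime $\ell\neq\op{char}K$ and a primitive $\ell$-th root of unity $\zeta$ such that $t=\zeta+\zeta^{-1}$ lies in $K$. Put
$$
\Psi=T^2-tT+1,\qquad R=A[T]/(\Psi),\qquad L=K[T]/(\Psi),
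$$
and write $\op{Nm}_1\colon R^\times\to A^\times$ and $\op{Nm}_0\colon\op{Pic}(R)\to\op{Pic}(A)$ for the norm maps. Let $\mathcal{C}_\ell$ be the set of conjugacy classes of elements of $G$ with characteristic polynomial $\Psi$, and $\mathcal{K}_\ell$ the set of conjugacy classes of subgroups of order $\ell$. The involution $T\mapsto T^{-1}$ of $L$ exchanges the roots of $\Psi$. It generates a group $\op{Gal}(L/K)\cong\Z/2$, which acts on $\mathcal{C}_\ell$ by $[g]\mapsto[g^{-1}]$.

As we shall see, $U=\ker\op{Nm}_1$ is finitely generated, and its torsion subgroup is cyclic of order divisible by $\ell$. With $\ell^e$ the $\ell$-part of this order, set
$$
E(U)=\F[a_2^{\pm1}]\otimes\ext\op{Hom}(U,\F),\qquad
E_\Z(U)=(\Z/\ell^e)[a_2^{\pm1}]\otimes\ext\op{Hom}(U,\Z).
$$
Here $a_2$ has degree $2$ and the exterior generators have degree $1$. We let $\Z/2$ act on both rings by changing the signs of $a_2$ and of the exterior generators.

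\begin{mainthm}[Rahm--Wendt]\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(R1)] $\zeta\notin K$, and the prime of $\Z[t]$ above $\ell$ is unramified in $A$;
\item[(R2)] $\zeta\in K$, and $S$ contains all places above $\ell$.
\end{itemize}
(In positive characteristic, the conditions at $\ell$ are empty.) Then:
\begin{enumerate}
\item $\FT(G,\F)\neq0$.
\item The set $\mathcal{C}_\ell$ carries an abelian group structure with an exact sequence
$$
1\to\op{coker}\op{Nm}_1\to\mathcal{C}_\ell\to\ker\op{Nm}_0\to1.
$$
We have $\mathcal{K}_\ell=\mathcal{C}_\ell/\op{Gal}(L/K)$, and restriction is an isomorphism of graded rings
$$
\FT(G,\F)\cong\prod_{[\Gamma]\in\mathcal{K}_\ell}\FT(N_G(\Gamma),\F).
$$
\item If $\Gamma$ comes from a class in $\mathcal{C}_\ell$ which is not Galois-invariant, then $N_G(\Gamma)\cong U$, and as graded rings
$$
\FT(N_G(\Gamma),\F)\cong E(U),\qquad \FT(N_G(\Gamma),\Z)_{(\ell)}\cong E_\Z(U).
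$$
\item If $\Gamma$ comes from a Galois-invariant class, there is an extension $1\to U\to N_G(\Gamma)\to\Z/2\to1$, and as graded rings
$$
\FT(N_G(\Gamma),\F)\cong E(U)^{\Z/2},\qquad \FT(N_G(\Gamma),\Z)_{(\ell)}\cong E_\Z(U)^{\Z/2}.
$$
\end{enumerate}
In (3) and (4), the first ring is a free module over $\F[a_2^{\pm2}]\cong\FT(D_{2\ell},\Z)_{(\ell)}$, and the second is a free module over $(\Z/\ell^e)[a_2^{\pm2}]$.
\end{mainthm}

\begin{remark}
Parts (3) and (4) correct a slip in the coefficients. The statement in \cite{RW} equates $\FT(N_G(\Gamma),\Z)_{(\ell)}$ with $\F[a_2^{\pm1}]\otimes\bigwedge U\cong E(U)$ or its invariants, whereas the computation in \cite[Propositions 3.2, 3.3]{RW} is made with coefficients $\F$. The printed version fails for $\op{SL}_2(\Z)$ and $\ell=3$: the normalizer is $\Z/6$, which has no integral Tate cohomology in odd degrees. Discarding the torsion of $U$ in $\bigwedge U$ repairs it exactly when $e=1$, and $e=2$ occurs for $A=\Z[\zeta_9,1/3]$, $\ell=3$. We therefore prove the formulas for both coefficient rings.
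\end{remark}

\begin{remark}
Finiteness of $S$ is implicit in \cite{RW}. For function fields, $G$ is not virtually torsion-free, so Farrell's definition has to be extended, and \cite[Corollary X.7.4]{Brown}, which is used in \cite{RW}, does not literally apply. For this reason we include a proof of the product decomposition.
\end{remark}

The proof rests on two observations. First, if $g\in G$ has trace $t$ and is scalar modulo a prime $\p$, then $2-t=\det(1-g)$ lies in $\p^2$, and both (R1) and (R2) forbid this. So $g$ has a cyclic vector at every prime, and nothing needs to be known about the structure of the ring $R$. Second, the matrices in $\op{GL}_2(K)$ which conjugate the companion matrix of $\Psi$ into $G$ form a set with commuting actions of $L^\times$ and $G$. Dividing by $L^\times$ gives the elements of trace $t$, and dividing by $G$ gives an abelian group of oriented ideals. Thus the conjugacy classes and the centralizers are the cokernel and the kernel of one homomorphism.

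This removes several steps of \cite{RW}: the determination of an integral basis under (R1) and of the splitting of $R$ under (R2) (Propositions 4.1 and 4.4 there), the separate treatment of class groups and centralizers in the two cases (4.13, 4.16, 5.1, 5.2), and the theory of maximal tori (5.1--5.3). The only results on Dedekind domains and global fields needed for the classification are standard facts on fractional ideals and the prime $\ell$ of $\Z[t]$, Steinitz's theorem, and Dirichlet's unit theorem.

The tools themselves have a long history. The dictionary between matrices and ideals is due to Latimer and MacDuffee \cite{LM}, and we take oriented ideals and their exact sequence from \cite{Busch,RW}. A cyclic vector at every prime means that the binary form $\det(v,gv)$ is primitive, and the link between primitive forms and invertible ideals is classical, cf.\ \cite{Kneser,Wood,ODorney} for general base rings. Double cosets of our kind are familiar from Eichler's theory of optimal embeddings, cf.\ \cite{Vigneras}. The product decomposition is Brown's formula, and our proof is the rank one case of his method of subgroup complexes, cf.\ \cite[X.7]{Brown}. What we contribute is the use of (R1) and (R2) through primitivity alone, and the uniform argument that results.

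\emph{Structure of the paper:} Section~\ref{sec:prelim} collects facts on Farrell--Tate cohomology. Section~\ref{sec:computation} deduces Theorem~\ref{thm:main} from the classification of elements and subgroups of order $\ell$. That classification occupies Sections~\ref{sec:elements} and~\ref{sec:subgroups}, which use no cohomology.

\section{Preliminaries on Farrell--Tate cohomology}\label{sec:prelim}

The group $G$ acts on a finite-dimensional contractible $G$-CW-complex $Y$ with finite stabilizers. For number fields, this holds because $G$ has finite virtual cohomological dimension, cf.\ \cite{Serre} and \cite[VIII.11]{Brown}. For function fields, take the product of the Bruhat--Tits trees at the places of $S$.

A group $H$ with such an action has a \emph{complete resolution} $F$ over $\F$, that is, an acyclic complex of projective $\F[H]$-modules which agrees in high degrees with a projective resolution of $\F$. It is unique up to homotopy, cf.\ \cite[Sections 2, 3]{MS} or \cite[Theorem 3.2]{Symonds}. For an $\F[H]$-module $V$, one defines
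$$
\FT(H,V)=\op{H}^\bullet(\op{Hom}_H(F,V)).
$$
When $H$ has finite virtual cohomological dimension, this is the usual Farrell--Tate cohomology of \cite[X.3]{Brown}, for which integral coefficients and transfers are also available. In general, $\FT(H,\F)$ is a graded ring and restriction maps are ring homomorphisms. The complex $F$ is also a complete resolution for each subgroup of $H$. Hence $\FT(H,-)$ has long exact sequences, commutes with products and satisfies Shapiro's lemma.

\begin{lemma}\label{lem:vanishing}
Let $V$ be an $\F[G]$-module with $\FT(P,V)=0$ for every non-trivial finite $\ell$-subgroup $P\leq G$. Then $\FT(G,V)=0$.
\end{lemma}

\begin{proof}
For a finite group, restriction to a Sylow $\ell$-subgroup is injective on $\FT(-,V)$, so all finite subgroups of $G$ have vanishing cohomology. The cellular cochains of $Y$ form an exact sequence
$$
0\to V\to C^0(Y;V)\to\dots\to C^{\dim Y}(Y;V)\to0.
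$$
Each $C^i(Y;V)$ is a product of modules coinduced from $V$ on finite stabilizers, so $\FT(G,C^i(Y;V))=0$ by Shapiro's lemma. The long exact sequences give the claim.
\end{proof}

\section{The cohomology computation}\label{sec:computation}

In this section we use the following facts, proved in Theorem~\ref{thm:subgroups}. The group $G$ has subgroups of order $\ell$. The centralizer of each of them is isomorphic to $U$, and so contains no other subgroup of order $\ell$. It has index at most $2$ in the normalizer.

\subsection{Reduction to normalizers}

\begin{proposition}[Brown's formula]\label{prop:brown}
The restriction maps induce a ring isomorphism
$$
\FT(G,\F)\cong\prod_{[\Gamma]\in\mathcal{K}_\ell}\FT(N_G(\Gamma),\F).
$$
\end{proposition}

\begin{proof}
Let $\mathcal{L}$ be the $G$-set of subgroups of order $\ell$. Let $M$ be the module of functions $\mathcal{L}\to\F$, and $V=M/\F$ its quotient by the constants.

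A non-trivial finite $\ell$-subgroup $P\leq G$ has a central subgroup $\Gamma_0$ of order $\ell$, and it fixes the point $\Gamma_0\in\mathcal{L}$. It acts freely on $\mathcal{L}\setminus\{\Gamma_0\}$. Indeed, if $x\in P$ has order $\ell$ and normalizes $\Gamma\in\mathcal{L}$, then $x$ centralizes $\Gamma$ because $\ell$ is odd. As it also centralizes $\Gamma_0$, we get $\Gamma=\langle x\rangle=\Gamma_0$. As a $P$-module, $V$ is the module of functions on $\mathcal{L}\setminus\{\Gamma_0\}$. It is thus coinduced from the trivial group, and $\FT(P,V)=0$.

By Lemma~\ref{lem:vanishing}, the map $\FT(G,\F)\to\FT(G,M)$ is bijective. Now $M$ is the product, over $[\Gamma]\in\mathcal{K}_\ell$, of the modules coinduced from the trivial module $\F$ of $N_G(\Gamma)$. Shapiro's lemma identifies our map with the product of the restrictions, which are multiplicative.
\end{proof}

\subsection{Cohomology of the normalizers}

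The next computation is standard; for coefficients $\F$, cf.\ \cite[Section 3.3]{RW}.

\begin{proposition}\label{prop:rings}
Let $U=\mu\times\Z^r$ with $\mu$ finite cyclic of order divisible by $\ell$. Then $\FT(U,\F)\cong E(U)$ and $\FT(U,\Z)_{(\ell)}\cong E_\Z(U)$. If $U$ has index $2$ in a group $N$ and $N/U$ acts on $U$ by inversion, then the corresponding rings for $N$ are $E(U)^{\Z/2}$ and $E_\Z(U)^{\Z/2}$. All four rings are free of positive rank over $\F[a_2^{\pm2}]$, respectively $(\Z/\ell^e)[a_2^{\pm2}]$.
\end{proposition}

\begin{proof}
A complete resolution for $\mu$, tensored with the Koszul resolution for $\Z^r$, is a complete resolution for $U$. The Koszul cochains with trivial coefficients have zero differential. So for $\Lambda=\Z$ or $\F$, the cross product is a ring isomorphism
$$
\FT(\mu,\Lambda)\otimes\ext\op{Hom}(\Z^r,\Z)\cong\FT(U,\Lambda).
$$
We have $\FT(\mu,\Z)=(\Z/|\mu|)[a_2^{\pm1}]$ and $\FT(\mu,\F)=\F[a_2^{\pm1}]\otimes\bigwedge\op{Hom}(\mu,\F)$, where $a_2$ is a generator of $\op{H}^2(\mu,\Z)=\op{Hom}(\mu,\Q/\Z)$ or its reduction. This gives the formulas for $U$. It also shows that inversion acts by $-1$ on $a_2$ and on the exterior generators. Since $\ell$ is odd, the transfer identifies the $\ell$-local cohomology of $N$ with the invariants.

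Finally, let $w$ run through the standard monomial basis of the exterior algebra. The elements $w$ and $a_2w$ form a basis of $E(U)$, respectively $E_\Z(U)$, over the Laurent ring in $a_2^2$. The $w$ of even degree and the $a_2w$ with $w$ of odd degree form a basis of the invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) combines Propositions~\ref{prop:sequence} and~\ref{prop:cosets}, Theorem~\ref{thm:subgroups} and Proposition~\ref{prop:brown}. Parts (3) and (4) and the freeness follow from Theorem~\ref{thm:subgroups} and Proposition~\ref{prop:rings}. Applied to $\Z/\ell\leq D_{2\ell}$, the latter also gives $\FT(D_{2\ell},\Z)_{(\ell)}\cong\F[a_2^{\pm2}]$. The product in (2) is non-empty and its factors are non-zero, which proves (1).
\end{proof}

\section{Conjugacy classes of elements and their centralizers}\label{sec:elements}

Let $X\subseteq G$ be the set of matrices of trace $t$, i.e., with characteristic polynomial $\Psi$. They have order $\ell$, because $\Psi$ divides $T^\ell-1$ and $t\neq2$.

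\subsection{Cyclic vectors}

The hypotheses (R1) and (R2) are used only in the following lemma.

\begin{lemma}\label{lem:cyclic}
For every $g\in X$ and every maximal ideal $\p$ of $A$, there is $v\in A^2$ such that $v,gv$ is a basis of $A_\p^2$.
\end{lemma}

\begin{proof}
We have $2-t\notin\p^2$. Indeed, in characteristic zero, $2-t=(1-\zeta)(1-\zeta^{-1})$ generates the unique prime of $\Z[t]$ above $\ell$. So it generates a squarefree ideal of $A$ under (R1), and is a unit under (R2). In positive characteristic it is a non-zero constant, hence a unit.

Suppose that $g$ reduces modulo $\p$ to a scalar $\lambda$. Then $\lambda^2=1=\lambda^\ell$, so $\lambda=1$. All entries of $1-g$ then lie in $\p$, and $2-t=\det(1-g)\in\p^2$, a contradiction. Hence some non-zero vector of $(A/\p)^2$ is not an eigenvector of $g$. Any lift $v$ of it has $\det(v,gv)\notin\p$.
\end{proof}

\subsection{Oriented ideals}

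Identify $L$ with $K^2$ by the basis $(1,T)$, so that $R=A^2$. Acting on itself by multiplication, $L$ becomes a subalgebra of $\op{M}_2(K)$. The norm becomes the determinant, and $T$ becomes
$$
z=\begin{pmatrix}0&-1\\1&t\end{pmatrix}\in X.
$$
An $L$-linear endomorphism of $L$ is a multiplication, so the centralizer of $z$ in $\op{GL}_2(K)$ is $L^\times$.

For an $A$-lattice $I\subseteq K^2$ of rank two, let $\op{N}(I)$ be the fractional $A$-ideal generated by all $\det(v,w)$ with $v,w\in I$. Thus $\op{N}(hA^2)=\det(h)A$ for $h\in\op{GL}_2(K)$, and Steinitz's theorem states that $I\cong A\oplus\op{N}(I)$.

Since the rings $R_\p=R\otimes_AA_\p$ are semilocal, $I$ is an invertible fractional $R$-ideal if and only if each $I_\p$ has the form $xR_\p$ with $x\in L^\times$. In that case $\op{N}(I)_\p=\det(x)A_\p$. So on invertible ideals, $\op{N}$ is the usual multiplicative norm. It induces $\op{Nm}_0$ on $\op{Pic}(R)$, the group of invertible ideals modulo principal ones.

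\begin{definition}
An \emph{oriented ideal} is a pair $(I,u)$, where $I$ is an invertible fractional $R$-ideal and $u\in K^\times$ satisfies $\op{N}(I)=uA$. These pairs form an abelian group $\mathcal{J}$ under componentwise multiplication. We consider the homomorphism
$$
\pi\colon L^\times\to\mathcal{J},\qquad x\mapsto(xR,\det x).
$$
\end{definition}

\begin{proposition}\label{prop:sequence}
We have $\ker\pi=U$, and there is an exact sequence
$$
1\to\op{coker}\op{Nm}_1\to\op{coker}\pi\to\ker\op{Nm}_0\to1.
$$
\end{proposition}

\begin{proof}
For $u\in A^\times$, the equation $\pi(x)=(R,u)$ says that $x\in R^\times$ and $\op{Nm}_1(x)=u$. Hence $\ker\pi=U$, and $u\mapsto(R,u)$ embeds $\op{coker}\op{Nm}_1$ in $\op{coker}\pi$. By the definition of $\mathcal{J}$, the map $(I,u)\mapsto[I]$ sends $\op{coker}\pi$ onto $\ker\op{Nm}_0$. Its kernel consists of the classes of the pairs $(xR,u)=\pi(x)\cdot(R,u/\det x)$, and these are the classes coming from $A^\times$.
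\end{proof}

\subsection{Double cosets}

\begin{proposition}\label{prop:cosets}
There is a bijection $\mathcal{C}_\ell\cong\op{coker}\pi$. The centralizer in $G$ of any $g\in X$ is isomorphic to $\ker\pi$ and contained in $K[g]$.
\end{proposition}

\begin{proof}
Let $B=\{h\in\op{GL}_2(K)\mid h^{-1}zh\in X\}$. It is stable under left multiplication by $L^\times$ and right multiplication by $G$. For $h\in B$, put
$$
\alpha(h)=h^{-1}zh,\qquad\beta(h)=(hA^2,\det h).
$$

(a) \emph{The map $\alpha$ induces a bijection $L^\times\backslash B\to X$.} Its fibres are the cosets of the centralizer $L^\times$ of $z$. Given $g\in X$, take $v$ from Lemma~\ref{lem:cyclic} for any $\p$. The matrix $m\in\op{GL}_2(K)$ with columns $v,gv$ satisfies $gm=mz$ by Cayley--Hamilton, so $g=\alpha(m^{-1})$.

(b) \emph{The map $\beta$ induces a bijection $B/G\to\mathcal{J}$.} Let $h\in B$ and $g=\alpha(h)$. Given $\p$, take $v$ from Lemma~\ref{lem:cyclic}. Then $x=hv$ and $zx=hgv$ form a basis of $hA_\p^2$, so $hA_\p^2=xR_\p$ with $x\in L^\times$. Hence $\beta(h)\in\mathcal{J}$. We have $\beta(h)=\beta(h')$ exactly when $h^{-1}h'$ maps $A^2$ onto itself and has determinant $1$, that is, lies in $G$. Finally, let $(I,u)\in\mathcal{J}$. By Steinitz's theorem $I$ is free over $A$, so $I=hA^2$ with $\det(h)A=uA$. After multiplying one column of $h$ by a unit, $\det h=u$. Since $zI=I$, we have $h\in B$.

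For $\gamma\in G$ and $x\in L^\times$, we have $\alpha(h\gamma)=\gamma^{-1}\alpha(h)\gamma$ and $\beta(xh)=\pi(x)\beta(h)$. So (a) and (b) give
$$
\mathcal{C}_\ell\cong L^\times\backslash B/G\cong\op{coker}\pi.
$$
The centralizer of $g=\alpha(h)$ in $G$ is $G\cap h^{-1}L^\times h\subseteq K[g]$. By (b), an element $x\in L^\times$ satisfies $h^{-1}xh\in G$ if and only if $\pi(x)\beta(h)=\beta(h)$. As $\mathcal{J}$ is a group, this means $x\in\ker\pi$.
\end{proof}

\section{Conjugacy classes of subgroups and their normalizers}\label{sec:subgroups}

\begin{theorem}\label{thm:subgroups}
\leavevmode
\begin{enumerate}
\item We have $U\cong\mu\times\Z^r$, with $\mu$ finite cyclic of order divisible by $\ell$.
\item The map $g\mapsto\langle g\rangle$ induces a bijection $\mathcal{C}_\ell/\op{Gal}(L/K)\cong\mathcal{K}_\ell$, and these sets are non-empty.
\item Let $g\in X$ and $\Gamma=\langle g\rangle$. The centralizer of $\Gamma$ is isomorphic to $U$. It equals $N_G(\Gamma)$ if $[g]\neq[g^{-1}]$. Otherwise it has index $2$ in $N_G(\Gamma)$, and the quotient acts on it by inversion.
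\end{enumerate}
\end{theorem}

\begin{proof}
(1) Diagonalize $z$ over $K(\zeta)$. The elements of $U\subseteq A[z]$ become matrices $\op{diag}(\lambda,\lambda^{-1})$ with $\lambda\in A[\zeta]^\times$. So $U$ embeds in the group of $S$-units of $K(\zeta)$, which by Dirichlet's theorem is finitely generated with cyclic torsion. The element $z\in U$ has order $\ell$.

(2) Let $\Gamma\leq G$ have order $\ell$. Over $K(\zeta)$ it is conjugate to $\{\op{diag}(\zeta^i,\zeta^{-i})\mid i\in\Z/\ell\}$, and $\zeta^i+\zeta^{-i}=t$ only for $i=\pm1$. Thus $\Gamma\cap X$ is a pair $\{g,g^{-1}\}$ of generators of $\Gamma$, which gives the bijection. The sets are non-empty because $z\in X$.

(3) The centralizer is given by Propositions~\ref{prop:sequence} and~\ref{prop:cosets}. It is the kernel of the action of $N_G(\Gamma)$ on $\Gamma\cap X=\{g,g^{-1}\}$. This action is non-trivial exactly when $ngn^{-1}=g^{-1}$ for some $n\in G$. For such $n$, the linear maps $y\mapsto nyn^{-1}$ and $y\mapsto\op{tr}(y)-y$ agree on $1$ and on $g$. Hence they agree on $K[g]$, which contains the centralizer. By Cayley--Hamilton, the second map is inversion on matrices of determinant $1$.
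\end{proof}

\begin{remark}
The Galois action is easily read off on oriented ideals. Let $s\in\op{GL}_2(A)$ be the matrix of the involution $x\mapsto\bar x$ of $L$. Then $s^{-1}zs=z^{-1}$ and $\det s=-1$. If $\beta(h)=(I,u)$, it follows that $\alpha(sh)=\alpha(h)^{-1}$ and $\beta(sh)=(\bar I,-u)$. So the action is $(I,u)\mapsto(\bar I,-u)$, in agreement with \cite[Proposition 5.6]{RW}. Since $I\bar I=uR$, we have $(I,u)(\bar I,-u)=\pi(u)\cdot(R,-1)$. Therefore a class $c\in\mathcal{C}_\ell$ falls under part (4) of Theorem~\ref{thm:main} precisely when $c^2$ is the class of $(R,-1)$.
\end{remark}

\end{document}
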